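\documentclass{amsart}

\usepackage{amsmath, amssymb, amsfonts, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathfrak{S}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\rcgraph}[9]{\begin{array}{|ccc|}\hline #1&#2&#3\\ #4&#5&#6\\ #7&#8&#9\\ \hline\end{array}}

\begin{document}
\title[A short proof of Gao's bound]{A short proof of Gao's pattern bound for principal specializations of Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short inductive proof of Y. Gao's theorem that the coefficients of the Schubert polynomial of $w$ sum to at least $1+p_{132}(w)+p_{1432}(w)$, where $p_u(w)$ counts the $u$ patterns in $w$. The only input is the RC-graph formula. The same proof gives the stronger bound $1+p_{132}(w)+p_{1432}(w)+p_{15432}(w)+p_{165432}(w)+\cdots$.
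\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\nu_w:=\S_w(1,\ldots,1)$ be the principal specialization of the Schubert polynomial of a permutation $w$. Starting from a conjecture of Stanley \cite{stanley}, several authors have bounded $\nu_w$ from below by counting patterns in $w$.

\begin{definition}\label{def:pattern}
An \textit{occurrence} of $u\in S_k$ in $w\in S_n$ is a subsequence of $w(1),\ldots,w(n)$ of length $k$ whose entries are in the same relative order as those of $u$. We write $p_u(w)$ for the number of occurrences.
\end{definition}
We regard $S_n$ as a subgroup of $S_\infty$ by appending fixed points. This does not change $p_u(w)$ when $u(k)\neq k$, so for such $u$ the count makes sense for $w\in S_\infty$.

Weigandt \cite{weigandt} settled Stanley's conjecture by proving $\nu_w\geq 1+p_{132}(w)$, and Gao \cite[Theorem 2.1]{gao} improved this to
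\begin{equation}\label{eq:gao}
\nu_w\geq 1+p_{132}(w)+p_{1432}(w)\qquad\text{for all }w\in S_\infty.
\end{equation}
M\'esz\'aros, St.~Dizier and Tanjaya \cite{mst} reproved Weigandt's bound using flagged Weyl modules, and Guo and Lin \cite{guolin} used these modules to obtain a strengthening of \eqref{eq:gao}. In this paper we prove \eqref{eq:gao} by a single induction (Section~\ref{sec:main}) and then compare the outcome with a conjecture of Gao (Section~\ref{sec:conj}).

We need very little background. Let $s_i$ be the transposition of $i$ and $i+1$, and let $\ell(w)$ be the number of inversions of $w$. Permutations are composed as functions, so $s_iw$ is $w$ with the values $i$ and $i+1$ exchanged. An expression of $w$ as a product of $\ell(w)$ of the $s_i$ is a \textit{reduced word} for $w$.

\begin{definition}\label{def:rc}
Let $D$ be a finite subset of $\Z_{>0}\times\Z_{>0}$, drawn in matrix coordinates. Read the rows of $D$ from top to bottom, each from right to left, and record $s_{i+j-1}$ for each $(i,j)\in D$. If the result is a reduced word for $w$, then $D$ is an \textit{RC-graph} of $w$. These form a set $\RC(w)$.
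\end{definition}

The following standard formula is the only result that our proof quotes.

\begin{theorem}[\cite{bb,bjs,fs}]\label{thm:rc}
We have $\S_w=\sum_{D\in\RC(w)}\prod_{(i,j)\in D}x_i$ for every $w\in S_\infty$. In particular, $\nu_w=\#\RC(w)$.
\end{theorem}

\section{The main theorem}\label{sec:main}
\begin{theorem}\label{thm:main}
Every $w\in S_\infty$ satisfies
$$\nu_w\geq 1+\sum_{k\geq3}p_{1\,k\,(k-1)\cdots2}(w).$$
\end{theorem}

Keeping only the terms $k=3$ and $k=4$ gives \eqref{eq:gao}.

We briefly recall the two earlier proofs of \eqref{eq:gao}. Gao \cite{gao} takes $1+p_{132}(w)$ RC-graphs from Weigandt's theorem. He then builds a further family for each box of the Rothe diagram, by several rounds of ladder moves, and shows that the families are disjoint. Guo and Lin \cite{guolin} rely on the Kra\'skiewicz--Pragacz theorem that $\S_w$ is the dual character of a flagged Weyl module. They produce monomials of $\S_w$ by three algorithms on diagrams and show that these monomials are distinct.

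We instead construct only the first row of an RC-graph and leave the other rows to induction. Splitting off the first row is a standard device, which underlies the product formula of Fomin and Stanley \cite{fs}, and Lemma~\ref{lem:row} below is an instance of it. The new step is to pass each pattern that starts at $w(1)$ down to one of the resulting smaller permutations.

Call a subsequence $a,y_1,\ldots,y_r$ of $w$ a \textit{ramp} if $r\geq2$ and $y_1>\cdots>y_r>a$, and let $\rho(w)$ be the number of ramps. Theorem~\ref{thm:main} says that $\nu_w\geq1+\rho(w)$. For a sequence $v$ of distinct real numbers, $\nu_v$, $\rho(v)$ and $\RC(v)$ refer to the permutation with the same relative order as $v$.

Now let $w\in S_n$ with $n\geq2$, and put $m=w(1)$. A pair of integers $(b,t)$ with $m<b<t\leq n$ is \textit{admissible} if $t$ stands to the left of all of $b,b+1,\ldots,t-1$ in $w$. We use the following sequences of length $n-1$:
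\begin{itemize}
\item $w'$ is $w$ with its first entry deleted;
\item $w^{b,t}$, for $(b,t)$ admissible, is $w'$ with the entry $t$ replaced by $b-\frac12$.
\end{itemize}

\begin{example}\label{ex:1432}
For $w=1432$ the admissible pairs are $(2,3)$, $(3,4)$ and $(2,4)$. Figure~\ref{fig:1432} groups the RC-graphs of $w$ by their first rows. Below the first row we see the RC-graphs of $w'$, $w^{2,3}$, $w^{3,4}$ and $w^{2,4}$.
\begin{figure}[ht]
\centering
\setlength{\arraycolsep}{3pt}
$\underbrace{\rcgraph{\cdot}{\cdot}{\cdot}{+}{+}{\cdot}{+}{\cdot}{\cdot}}_{w'\sim321}
\qquad
\underbrace{\rcgraph{\cdot}{+}{\cdot}{+}{+}{\cdot}{\cdot}{\cdot}{\cdot}}_{w^{2,3}\sim312}
\qquad
\underbrace{\rcgraph{\cdot}{\cdot}{+}{+}{\cdot}{\cdot}{+}{\cdot}{\cdot}}_{w^{3,4}\sim231}
\qquad
\underbrace{\rcgraph{\cdot}{+}{+}{\cdot}{\cdot}{\cdot}{+}{\cdot}{\cdot}\quad
\rcgraph{\cdot}{+}{+}{\cdot}{+}{\cdot}{\cdot}{\cdot}{\cdot}}_{w^{2,4}\sim132}$
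\caption{The five RC-graphs of $1432$. Their elements are marked $+$, and $\sim$ denotes equality of relative order.}
\label{fig:1432}
\end{figure}
\end{example}

\begin{lemma}\label{lem:row}
We have $\nu_w\geq\nu_{w'}+\sum_{(b,t)}\nu_{w^{b,t}}$, where the sum is over admissible pairs.
\end{lemma}
\begin{proof}
Let $(b,t)$ be admissible. Multiply $w$ on the left by $s_{t-1}$, then by $s_{t-2}$, and so on down to $s_b$. This lowers the entry $t$ to $b$ and keeps the other entries in the same relative order. By admissibility, each step removes one inversion. The first entry is still $m$, and in the same way we lower it to $1$ using $s_{m-1},\ldots,s_1$. Hence
$$w=(s_{t-1}\cdots s_b)(s_{m-1}\cdots s_1)\,u,\qquad \ell(w)=(t-b)+(m-1)+\ell(u),$$
where $u(1)=1$ and $u(2),\ldots,u(n)$ have the relative order of $w^{b,t}$.

Take any RC-graph of $w^{b,t}$ and shift it down one row. This turns each $s_i$ into $s_{i+1}$, so its word becomes a reduced word for $u$. Filling the first row in columns $\{1,\ldots,m-1\}\cup\{b,\ldots,t-1\}$ therefore gives an RC-graph of $w$. If we lower only the first entry, the same argument turns each RC-graph of $w'$ into an RC-graph of $w$ whose first row occupies columns $\{1,\ldots,m-1\}$. All these RC-graphs of $w$ are distinct, since the first row determines the summand and the other rows determine the RC-graph we started from.
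\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove $\nu_w\geq1+\rho(w)$ for $w\in S_n$ by induction on $n$. Both sides equal $1$ when $n=1$, so let $n\geq2$. The ramps of $w$ that do not start at $m=w(1)$ are exactly the ramps of $w'$.

Consider a ramp $m,y_1,\ldots,y_r$ and put $Y=\{y_1,\ldots,y_r\}$. Let $b=y_r$, and let $t$ be the leftmost entry of $w$ with value in the interval $[b,y_1]$. Since $y_1$ precedes $b$, we have $t\neq b$, so $(b,t)$ is admissible. Call this pair the \textit{type} of the ramp. We claim that at most $1+\rho(w^{b,t})$ ramps have a given type $(b,t)$.

First, such a ramp is determined by the set $Y\setminus\{t\}$. Indeed, either $t=y_1$, in which case $t\in Y$ and all elements of $Y\setminus\{t\}$ are smaller than $t$; or $t$ stands strictly to the left of $y_1$, in which case $t\notin Y$ and $Y\setminus\{t\}$ contains $y_1>t$.

Second, the elements of $Y\setminus\{t\}$ appear in $w^{b,t}$ in decreasing order, to the right of the entry $b-\frac12$, and the smallest of them is $b$. So either $Y\setminus\{t\}=\{b\}$, or $b-\frac12$ followed by these elements is a ramp of $w^{b,t}$. This proves the claim.

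By the claim, the induction hypothesis and Lemma~\ref{lem:row}, in that order,
\[
1+\rho(w)\leq 1+\rho(w')+\sum_{(b,t)}\bigl(1+\rho(w^{b,t})\bigr)\leq\nu_{w'}+\sum_{(b,t)}\nu_{w^{b,t}}\leq\nu_w.\qedhere
\]
\end{proof}

\begin{example}\label{ex:14532}
The permutation $w=14532$ has seven ramps, all starting at its first entry. Table~\ref{tab:14532} shows what the proof does with each. A dash marks the case $Y\setminus\{t\}=\{b\}$, which is counted by the $1$ in $1+\rho(w^{b,t})$.
\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
type $(b,t)$ & $w^{b,t}$ & ramp of $w$ & ramp of $w^{b,t}$\\\hline
$(2,3)$ & $4,5,\frac32,2$ & $1,3,2$ & --\\\hline
$(3,4)$ & $\frac52,5,3,2$ & $1,4,3$ & --\\
 & & $1,5,3$ & $\frac52,5,3$\\\hline
$(2,4)$ & $\frac32,5,3,2$ & $1,4,2$ & --\\
 & & $1,5,2$ & $\frac32,5,2$\\
 & & $1,4,3,2$ & $\frac32,3,2$\\
 & & $1,5,3,2$ & $\frac32,5,3,2$
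\end{tabular}
\medskip
\caption{The ramps of $14532$, sorted by type.}
\label{tab:14532}
\end{table}
\end{example}

\section{Gao's conjecture}\label{sec:conj}
There are unique integers $c_u$, indexed by nonempty finite permutations, such that $\nu_w=1+\sum_uc_up_u(w)$ for all $n$ and all $w\in S_n$. Gao \cite{gao}, and independently Gaetz, conjectured that every $c_u$ is nonnegative. This is known when $u$ avoids both $1423$ and $1432$ \cite{mt}, when $u$ avoids $1243$ \cite{dennin}, and when $u$ avoids one of $1423$ and $1342$ \cite{bggl}.

For $u=1\,k\,(k-1)\cdots2$ with $k=3,4,5,6,\ldots$, the values of $c_u$ are $1,1,3,6,\ldots$, as identified in \cite{gao}. The conjecture would therefore imply Theorem~\ref{thm:main}. Our argument gives this consequence for all $w$, but it does not prove the conjecture.

\begin{remark}
The bound of Guo and Lin \cite[Theorem 1.1]{guolin} holds even for the number of distinct monomials of $\S_w$. It adds to \eqref{eq:gao} ten patterns of size five, of which Theorem~\ref{thm:main} recovers only $15432$. On the other hand, for $w=1\,n\,(n-1)\cdots2$, Theorem~\ref{thm:main} gives $\nu_w\geq2^{n-1}-n+1$, while a bound involving finitely many patterns grows only polynomially in $n$. So neither bound contains the other.
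\end{remark}

\end{document}
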